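# Marked length pattern rigidity by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao proved that a closed arithmetic rank one locally symmetric metric is determined up to scale, among negatively curved metrics, by the equalities between the lengths of its closed geodesics. His proof reduces this to classical marked length spectrum rigidity by means of boundary cocycles and ergodic theory. We replace the whole reduction by a one-page averaging argument. The same argument gives a stable version with no curvature assumption on the second metric. Independently, we give a short proof of Hao's cocycle rigidity theorem without its ergodicity hypothesis.

## 1. Introduction

Let $M$ be a closed connected manifold with fundamental group $\Gamma$. For a Riemannian metric $g$ on $M$ and $\gamma\in\Gamma\setminus\{1\}$, let $\ell_g(\gamma)$ be the least length of a loop in the free homotopy class of $\gamma$. We abbreviate $\ell_{g_0}$ to $\ell_0$.

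**Theorem 1** (Hao [12, Theorem A]). *Let $(M,g_0)$ be a closed arithmetic locally symmetric manifold of rank one, and let $g$ be a negatively curved Riemannian metric on $M$. Suppose that*

$$\ell_0(a)=\ell_0(b)\ \Longrightarrow\ \ell_g(a)=\ell_g(b)\qquad\text{for all }a,b\in\Gamma\setminus\{1\}.\tag{P}$$

*Then $\ell_g=\lambda\ell_0$ for some $\lambda>0$, and there is an isometry $(M,g)\to(M,\lambda^2g_0)$ homotopic to the identity.*

The June 2022 version of [12] says "isotopic" in place of "homotopic", but its proof does not address isotopy. The two statements are equivalent in dimensions 2 and 3, and the one with "isotopic" is false in dimension 4. See Section 3.

### Previous work

The case $\ell_g=\ell_0$ is marked length spectrum rigidity. It is due to Otal [14] and Croke [7] for surfaces. In higher dimensions it is due to Hamenstädt [11], using work of Besson, Courtois and Gallot [1]. What Hao's theorem adds is the implication

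$$\text{(P)}\ \Longrightarrow\ \ell_g=\lambda\ell_0 .$$

The only previous proof of this implication that I know is Hao's. It has five steps, in which $G$ denotes the ambient Lie group.

1. Identify the boundaries at infinity of the two metrics, and encode $\ell_g$ by the Busemann cocycle.
2. Prove that such cocycles are determined up to coboundaries by their periods, using ergodicity on pairs of boundary points. Hao notes that Livšic's theorem can be used instead.
3. Extend the cocycle to the commensurator of $\Gamma$, using step 2 and the Howe–Moore theorem.
4. Extend it to $G$, using density of the commensurator.
5. Apply the classification of Borel cocycles over the homogeneous space $G/P$.

### What is new

Our proof uses no boundary, cocycle, cross-ratio, invariant measure or Livšic-type theorem. We keep Hao's starting observation: the commensurator is dense, and (P) says that it preserves $\ell_g$.

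The idea is as follows. Up to a small error, the ratio $\ell_g/\ell_0$ is the average of one explicit function along closed geodesics. By (P), this stays true when the function is translated by the commensurator, and hence when such translates are averaged. A maximum principle then lets us replace the function by a constant.

The maximum principle adapts von Neumann's construction of the invariant mean on a compact group [13]. The averages in it are Hecke operators. Much finer equidistribution theorems are known for these [5, 9], and we use none of them.

The complete proof of Theorem 1 is Section 2. Section 4 gives a stable version. Section 5, which is independent of the rest, gives short proofs of the other two rigidity theorems of [12].

### Quoted results

Let $X$ be the universal cover of $(M,g_0)$, with distance $d_0$, and let $V$ be its unit tangent bundle with the Sasaki metric. The group $\operatorname{Isom}(X)$ acts on $V$ by isometries commuting with the geodesic flow $\phi_t$, and $\Gamma\backslash V$ is compact. The *commensurator* of $\Gamma$ is the group

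$$\Lambda=\{s\in\operatorname{Isom}(X):\ \Gamma\cap s^{-1}\Gamma s\text{ has finite index in }\Gamma\text{ and in }s^{-1}\Gamma s\}.$$

Besides the Arzelà–Ascoli theorem, we use three classical facts.

**(F1) Density of the commensurator** (Borel [2]; see [15, §6.2]). Since $\Gamma$ is arithmetic, the closure of $\Lambda$ contains the identity component of $\operatorname{Isom}(X)$. In rank one this component is transitive on $V$. Hence *every $\Lambda$-orbit in $V$ is dense*.

**(F2) The Morse lemma** [3, Theorem III.H.1.7]. The Hausdorff distance between a quasi-geodesic segment in $(X,d_0)$ and the geodesic segment with the same endpoints is bounded in terms of $X$ and the quasi-geodesic constants.

**(F3) Marked length spectrum rigidity** [1, 7, 11, 14]. Let $g,g'$ be negatively curved metrics on a closed manifold, with $g'$ locally symmetric. If $\ell_g=\ell_{g'}$, then they are isometric by a map homotopic to the identity.

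Hao's proof also relies on all three, with (F2) underlying the identification of the boundaries. As in [12], (F3) enters only in the last line, after proportionality has been proved. For arithmetic manifolds it is a special case of Theorem 1, so any proof must quote it or reprove it.

## 2. Proof of Theorem 1

Let $C_b(V)$ be the space of bounded continuous real functions on $V$, with the supremum norm.

**Lemma.** *Let $\mathcal K\subset C_b(V)$ be closed, convex, and invariant under $h\mapsto h\circ s$ for every $s\in\Lambda$. If $\mathcal K$ contains a $\Gamma$-invariant Lipschitz function $f$, then it contains a constant function.*

*Proof.* Let $\mathcal K_0$ be the set of $\Gamma$-invariant $h\in\mathcal K$ whose norm and Lipschitz constant are at most those of $f$. It is nonempty and convex. Since $\Gamma\backslash V$ is compact, $\mathcal K_0$ is compact by Arzelà–Ascoli. Choose $h\in\mathcal K_0$ whose maximum $m$ is as small as possible.

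Suppose that $h$ is not constant, so that $U=\{h<m\}$ is open and nonempty. By (F1), the sets $s^{-1}U$ with $s\in\Lambda$ cover $V$. Take a compact set $D$ with $\Gamma D=V$, and a finite set $S\subset\Lambda$ with $D\subset\bigcup_{s\in S}s^{-1}U$.

Each $h\circ s$ is invariant under the finite index subgroup $\Gamma\cap s^{-1}\Gamma s$ of $\Gamma$. So the set of functions

$$\mathcal F=\{h\circ s\circ\gamma:\ s\in S,\ \gamma\in\Gamma\}$$

is finite, and $\Gamma$ permutes it. Its members lie in $\mathcal K$ and have the same norm and Lipschitz constant as $h$. Their arithmetic mean $\bar h$ therefore lies in $\mathcal K_0$.

All members of $\mathcal F$ are at most $m$. At each $v\in V$ one of them is less than $m$: choose $\gamma$ with $\gamma v\in D$, and then $s\in S$ with $s\gamma v\in U$. Thus $\bar h<m$ everywhere. Since $\bar h$ attains its maximum, this contradicts the choice of $h$. ∎

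*Proof of Theorem 1.* Let $d$ be the distance on $X$ defined by the lift of $g$. It is $\Gamma$-invariant and bi-Lipschitz to $d_0$, so $d$-minimizing segments are $d_0$-quasi-geodesics with uniform constants. By (F2) there is a constant $C$ such that every point $y$ of a $g_0$-geodesic segment $[x,z]$ is within $d$-distance $C/2$ of a $d$-minimizing segment from $x$ to $z$. Hence

$$0\le d(x,y)+d(y,z)-d(x,z)\le C\qquad\text{for }y\in[x,z].\tag{1}$$

**Step 1: the length ratio is $\Lambda$-invariant.** For $v\in V$, let $t\mapsto v(t)$ be the $g_0$-geodesic with initial velocity $v$. Say that $\gamma\in\Gamma\setminus\{1\}$ *translates* $v$ if $\gamma v=\phi_{\ell_0(\gamma)}v$, and call $v$ *periodic* in that case. Every $\gamma\ne1$ translates a vector tangent to its $g_0$-axis.

We have $d(x,\gamma^nx)/n\to\ell_g(\gamma)$ for $x$ on the $g$-axis of $\gamma$, and hence for every $x\in X$. So if $\gamma$ translates $v$, then

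$$r(v):=\lim_{t\to\infty}\frac{d(v(0),v(t))}{t}=\frac{\ell_g(\gamma)}{\ell_0(\gamma)}.\tag{2}$$

Given $s\in\Lambda$, choose $k\ge1$ with $s\gamma^ks^{-1}\in\Gamma$. The elements $\gamma^k$ and $s\gamma^ks^{-1}$ translate $v$ and $sv$ respectively. They have the same $g_0$-length, so by (P) they have the same $g$-length. Thus $sv$ is periodic and

$$r(sv)=r(v).\tag{3}$$

**Step 2: the length ratio is constant.** Fix $T>0$ and write

$$A_nh(v)=\frac1n\sum_{j=0}^{n-1}h(\phi_{jT}v).$$

Let $\mathcal K$ be the set of $h\in C_b(V)$ such that

$$\limsup_{n\to\infty}\,\bigl|A_nh(v)-r(v)\bigr|\le \frac CT\qquad\text{for every periodic }v.\tag{4}$$

This set is closed and convex. It is $\Lambda$-invariant by (3), because $A_n(h\circ s)(v)=A_nh(sv)$.

The function

$$f(v)=\frac{d(v(0),v(T))}{T}$$

is $\Gamma$-invariant. It is Lipschitz, because $v\mapsto v(0)$ and $v\mapsto v(T)$ are smooth equivariant maps and $\Gamma\backslash V$ is compact. Apply (1) to the points $v(0),v(jT),v((j+1)T)$, sum over $0\le j<n$, and divide by $nT$. This gives

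$$0\le A_nf(v)-\frac{d(v(0),v(nT))}{nT}\le\frac CT .$$

So $f\in\mathcal K$ by (2).

By the Lemma, $\mathcal K$ contains a constant. By (4), every value of $r$ is within $C/T$ of that constant. Since $T$ is arbitrary, $r$ takes a single value $\lambda>0$.

By (2) we conclude that $\ell_g=\lambda\ell_0=\ell_{\lambda^2g_0}$, and (F3) gives the isometry. ∎

## 3. Homotopy and isotopy

In dimensions 2 and 3 the metric $g_0$ has constant curvature, and every diffeomorphism of $M$ homotopic to the identity is isotopic to it [8, 10]. In these dimensions the isometry in Theorem 1 is therefore isotopic to the identity.

This fails in dimension 4. Let $(M,g_0)$ be a closed orientable arithmetic hyperbolic 4-manifold. By Budney and Gabai [4, Theorem 1.3], it has a diffeomorphism $\psi$ that is homotopic but not isotopic to the identity. The metric $g=\psi^*g_0$ has $\ell_g=\ell_0$, so it satisfies (P).

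Let $\Phi:(M,g)\to(M,\lambda^2g_0)$ be any isometry homotopic to the identity. Comparing volumes gives $\lambda=1$. Then $\Phi\circ\psi^{-1}$ is an isometry of a closed hyperbolic manifold that is homotopic to the identity, so it is the identity. Hence $\Phi=\psi$, which is not isotopic to the identity. So "homotopic" is the correct general conclusion.

## 4. A stable version

The proof of proportionality does not need exact equalities of lengths. It used the curvature of $g$ only to identify $\ell_g$ with the *stable length*

$$\bar\ell_g(\gamma)=\lim_{n\to\infty}\frac{d(x,\gamma^nx)}{n}.$$

This leads to the following extension, which I have not seen in the literature.

**Theorem 2.** *Let $(M,g_0)$ be as in Theorem 1, let $g$ be any Riemannian metric on $M$, and let $\kappa\ge1$. Suppose that $\ell_g(a)\le\kappa\,\ell_g(b)$ whenever $a,b\in\Gamma\setminus\{1\}$ are conjugate in $\Lambda$. Then there is $\lambda>0$ such that*

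$$\kappa^{-1}\lambda\,\ell_0\le\bar\ell_g\le\kappa\lambda\,\ell_0 .$$

*Proof.* From $n\bar\ell_g(\gamma)\le\ell_g(\gamma^n)\le d(x,\gamma^nx)$ we get $\bar\ell_g(\gamma)=\lim_n\ell_g(\gamma^n)/n$. So the hypothesis also holds for $\bar\ell_g$. Inequality (1) is unchanged, and (2) holds with $\bar\ell_g$ in place of $\ell_g$.

For periodic $v$, let $I(v)$ be the smallest closed interval containing $r(\Lambda v)$. Then $I(sv)=I(v)$ for $s\in\Lambda$, and Step 1 gives

$$I(v)\subset[\kappa^{-1}r(v),\ \kappa r(v)]\subset(0,\infty).$$

Repeat Step 2 with $\operatorname{dist}(A_nh(v),I(v))$ in place of $|A_nh(v)-r(v)|$. Distance to an interval is convex and 1-Lipschitz, so $\mathcal K$ is again closed and convex. It is again $\Lambda$-invariant and contains $f$. The Lemma gives a number $\lambda_T$ within $C/T$ of every $I(v)$. A limit point $\lambda$ of $\lambda_T$ as $T\to\infty$ lies in every $I(v)$, which proves the theorem. ∎

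## 5. The cocycle theorem without ergodicity

Hao derives Theorem 1 from a rigidity theorem for cocycles [12, Theorem C]. We did not need that theorem, but it too has a short proof.

In this section $\Gamma$ is any group acting minimally by homeomorphisms on a compact Hausdorff space $Y$ with more than one point. Assume that every $\gamma\ne1$ is *hyperbolic*. This means that $\gamma$ acts nontrivially and has distinct fixed points $\gamma^\pm$, and that $\gamma^{\pm n}\to\gamma^\pm$ uniformly on compact subsets of $Y\setminus\{\gamma^\mp\}$ as $n\to\infty$.

A *B-cocycle* $(c,F)$ consists of a function $c:\Gamma\times Y\to\mathbb R$, continuous in the second variable, and a continuous real function $F$ on pairs of distinct points of $Y$, such that

$$c(\gamma\eta,x)=c(\gamma,\eta x)+c(\eta,x)$$

and

$$F(\gamma x,\gamma y)-F(x,y)=c(\gamma,x)+c(\gamma,y).\tag{5}$$

Its *periods* are the numbers $c(\gamma,\gamma^+)$ for $\gamma\neq1$.

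**Theorem 3.** *If all periods of a B-cocycle $(c,F)$ vanish, then there is a continuous function $u:Y\to\mathbb R$ with*

$$c(\gamma,x)=u(\gamma x)-u(x)\qquad\text{and}\qquad F(x,y)=u(x)+u(y).$$

Coboundaries clearly have zero periods. Taking differences, we see that two B-cocycles have the same periods if and only if they differ by a continuous coboundary. Hao proves this under the extra assumption that $\Gamma$ is ergodic on $Y\times Y$ for a product of quasi-invariant measures.

The use below of fixed points of $a^n\gamma$ comes from the first step of Hao's proof. The simplification is that it yields $u$ explicitly. There is no need to bound the cocycle, construct a Borel solution, and then make that solution continuous.

*Proof.* Equation (5) at $(\gamma^+,\gamma^-)$ gives $c(\gamma,\gamma^-)=0$. So $c(\gamma,x)=0$ whenever $\gamma x=x$.

Fix $a\ne1$ and put $p=a^-$, $q=a^+$. Define

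$$u(x)=F(x,p)\quad(x\ne p),\qquad e(\gamma,x)=c(\gamma,x)-u(\gamma x)+u(x)\quad(x,\gamma x\ne p).$$

Where it is defined, $e$ is continuous in $x$, satisfies the cocycle identity, and vanishes if $\gamma x=x$. Equation (5) with $y=p$ gives $e(a^n,x)=0$ for all $n$ and all $x\ne p$.

Suppose $\gamma q\ne p$, and let $N$ be a compact neighbourhood of $q$ avoiding $p$ and $\gamma^{-1}p$. For large $n$ we have $a^n\gamma N\subset N$. Every forward orbit of an element of $\Gamma$ converges to a fixed point of that element, so $a^n\gamma$ fixes some $x\in N$. Then

$$0=e(a^n\gamma,x)=e(a^n,\gamma x)+e(\gamma,x)=e(\gamma,x).$$

As $N$ can be arbitrarily small, $e(\gamma,q)=0$. Consequently, for all $\gamma,\eta\in\Gamma$,

$$e(\gamma,\eta q)=e(\gamma\eta,q)-e(\eta,q)=0$$

whenever the left side is defined. The orbit $\Gamma q$ is dense, so $e$ vanishes wherever it is defined.

It remains to treat the point $p$. Since $a$ moves some point, $q$ is not isolated, and by minimality no point of $Y$ is isolated. Choose $\theta\in\Gamma$ with $\theta p\ne p$. On a punctured neighbourhood of $p$ we have $u(x)=u(\theta x)-c(\theta,x)$, and the right side is continuous at $p$. So $u$ extends continuously to $Y$, and $c(\gamma,x)=u(\gamma x)-u(x)$ holds everywhere by continuity.

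Finally, $F(x,y)-u(x)-u(y)$ is continuous, and it is $\Gamma$-invariant by (5). It equals $-u(p)$ when $y=p$, hence when $y\in\Gamma p$, hence everywhere. Replace $u$ by $u-u(p)/2$. ∎

The formula for $F$ also removes the Poisson boundary theory from the proof of Hao's subgroup theorem. For related results proved with Manhattan curves, see Cantrell and Reyes [6].

**Corollary** (Hao [12, Theorem B]). *Let $g_1,g_2$ be negatively curved metrics on a closed manifold $M$, and let $H<\pi_1(M)$ have full limit set. If $\ell_{g_1}=\ell_{g_2}$ on $H$, then $\ell_{g_1}=\ell_{g_2}$ on $\pi_1(M)$. In particular, by [1, 7, 11, 14], the metrics are isometric if $M$ is a surface or $g_1$ is locally symmetric.*

*Proof.* Let $d_1,d_2$ be the lifted distances, let $Y$ be their common boundary at infinity, and fix $o\in\widetilde M$. The Busemann cocycle and the doubled Gromov product,

$$c_i(\gamma,x)=\lim_{z\to x}\bigl(d_i(o,\gamma z)-d_i(o,z)\bigr),\qquad F_i(x,y)=\lim_{z\to x,\,w\to y}\bigl(d_i(o,z)+d_i(o,w)-d_i(z,w)\bigr),$$

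form a B-cocycle of $\pi_1(M)$ with periods $\ell_{g_i}$.

The group $H$ acts minimally on its limit set $Y$, and its nontrivial elements are hyperbolic. Theorem 3, applied to $H$, gives $(F_1-F_2)(x,y)=u(x)+u(y)$. For any $\gamma\ne1$ in $\pi_1(M)$, equation (5) now shows that

$$e(x)=(c_1-c_2)(\gamma,x)-u(\gamma x)+u(x)$$

satisfies $e(x)+e(y)=0$ for all $x\ne y$. Using three distinct points, we get $e=0$. At $x=\gamma^+$ this says $\ell_{g_1}(\gamma)=\ell_{g_2}(\gamma)$. ∎

## References

1. G. Besson, G. Courtois and S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995), 731–799.
2. A. Borel, *Density and maximality of arithmetic subgroups*, J. Reine Angew. Math. 224 (1966), 78–89.
3. M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
4. R. Budney and D. Gabai, *On the automorphism groups of hyperbolic manifolds*, arXiv:2303.05010.
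5. M. Burger and P. Sarnak, *Ramanujan duals II*, Invent. Math. 106 (1991), 1–11.
6. S. Cantrell and E. Reyes, *Marked length spectrum rigidity from rigidity on subsets*, arXiv:2304.13209.
7. C. Croke, *Rigidity for surfaces of non-positive curvature*, Comment. Math. Helv. 65 (1990), 150–169.
8. D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.
9. A. Eskin and H. Oh, *Ergodic theoretic proof of equidistribution of Hecke points*, arXiv:math/0409507.
10. D. Gabai, *The Smale conjecture for hyperbolic 3-manifolds*, J. Differential Geom. 58 (2001), 113–149.
11. U. Hamenstädt, *Cocycles, symplectic structures and intersection*, Geom. Funct. Anal. 9 (1999), 90–140.
12. Y. Hao, *Marked length pattern rigidity for arithmetic manifolds*, arXiv:2206.01336. Theorems A, B and C here denote the first three theorems of the introduction of the June 2022 version.
13. J. von Neumann, *Zum Haarschen Maß in topologischen Gruppen*, Compositio Math. 1 (1935), 106–114.
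14. J.-P. Otal, *Le spectre marqué des longueurs des surfaces à courbure négative*, Ann. of Math. 131 (1990), 151–162.
15. R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
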